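\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title[Symmetric products and Hecke transforms]{Symmetric products, Hecke transforms and moduli spaces of rank two bundles}
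\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the moduli space of stable bundles of rank two and fixed odd determinant on a smooth projective curve $X$ of genus $g\geq 2$. Lee and Narasimhan embedded the derived category of the second symmetric product of $X$ in that of $M$, for non-hyperelliptic $X$ of genus at least $16$. We give a short proof of their theorem. It applies to every curve and to the $k$-th symmetric product for all $k\leq g-1$, the range known from work of Tevelev--Torres and Xu--Yau. The proof is an induction on $k$, whose step uses one exact sequence of exterior powers and the cohomology of line bundles on $\PP^1$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective curve $X$ of genus $g\geq 2$ and a line bundle $L$ of odd degree on it. The stable bundles of rank two with determinant $L$ form a smooth projective Fano variety $M$, and $X\times M$ carries a Poincar\'e bundle $E$ (cf. \cite{Ram}).

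Narasimhan \cite{N1,N2} and Fonarev--Kuznetsov \cite{FK} showed that the Fourier--Mukai functor with kernel $E$ embeds $\D(X)$ in $\D(M)$. Narasimhan and, independently, Belmans--Galkin--Mukhopadhyay conjectured that $\D(M)$ decomposes into derived categories of the symmetric products $X_k$ with $k\leq g-1$ (cf. \cite{BGM}). Lee and Narasimhan \cite{LN} proposed a functor $\Phi_k:\D(X_k)\to\D(M)$, which we recall in Section 2. Their main theorem says that $\Phi_2$ is fully faithful if $X$ is non-hyperelliptic and $g\geq 16$. Our purpose is to give a short proof of that theorem, in the following stronger form.

\begin{theo}\label{main}
The functor $\Phi_k:\D(X_k)\to\D(M)$ is fully faithful for $0\leq k\leq g-1$. In particular, $\D(X_2)$ embeds in $\D(M)$ for every curve of genus $g\geq 3$.
\end{theo}

The statement is known, and three arguments are available for $k=2$. The original one \cite{LN} uses a desingularization of the moduli space of even degree, its discrepancy, a conic bundle over it, and Sommese's vanishing theorem. Tevelev and Torres \cite{TT} proved Theorem \ref{main} by following vanishing theorems through the Thaddeus flips of spaces of stable pairs, using windows. Tevelev \cite{Tev} then completed the proof of the conjecture. The shortest earlier argument known to us, and the closest to ours, is that of Xu and Yau \cite{XY}; see \cite{LM} for a related approach in higher rank. They compute on the stack of all bundles with a twisted form of Teleman's Borel--Weil--Bott theorem for loop groups \cite{T1}. They handle non-reduced divisors by means of modules over the current algebra and semiorthogonality between different symmetric products, and they return to $M$ by Halpern-Leistner's theory of $\Theta$-stratifications.

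We also compute on the stack, but we replace this machinery by a recursion. Removing a common point from two divisors changes the Ext complex between the corresponding bundles by an exact triangle
$$h'\longrightarrow h\longrightarrow h'[-1],$$
where $h$ is the old complex and $h'$ the new one (Proposition \ref{recursion}). The triangle comes from the exact sequence for the exterior powers of a hyperplane (Lemma \ref{key}), and it holds whether or not the divisors are reduced. A weight count shows that unstable bundles do not contribute (Proposition \ref{restriction}). The Bondal--Orlov criterion then follows by induction on $k$. Besides that criterion and general sheaf theory, we quote only the classical facts about $M$ given above and the description of the Harder--Narasimhan strata.

The last section, which is not needed for Theorem \ref{main}, recovers the semiorthogonality theorem of \cite{LN} by the same method.

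\begin{theo}\label{sod}
Let $g\geq 3$, and normalize $E$ so that $\det E_x$ is the ample generator $\theta$ of $\Pic M$. Then the images of $\Phi_0,\Phi_1,\Phi_2$ generate an admissible subcategory of $\D(M)$ with semiorthogonal decomposition $\langle\D(pt),\D(X),\D(X_2)\rangle$.
\end{theo}

\begin{rema}
Several ideas below are borrowed. The tensor bundles of Section 2 and their formal properties come from \cite{LN,TT}. Computing cohomology on $M$ through Hecke transforms goes back to Narasimhan and Ramanan \cite{NR}, and the vanishing in Proposition \ref{recursion}(2) is the mechanism of \cite{N1,LN}. Using both projections of the Hecke stack is an affine form of Bott's reflection argument (cf. \cite{Dem} and \cite[\S 3]{TW}). Sink and Tevelev \cite{ST} also work on the Hecke correspondence, in order to construct mutations. The plan of restricting from the stack is that of \cite{XY}. The argument of Section 4 is Teleman's (\cite{T2}, \cite[\S 1]{TW}), written out in rank two. What we believe to be new is the recursion and the resulting induction.
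\end{rema}

\noindent\textbf{Conventions}.
The ground field is $\CC$, and $\D(Y)$ is the bounded derived category of coherent sheaves on $Y$. The letters $A,B,C$ denote effective divisors on $X$, possibly zero, and those of degree $k$ are the points of $X_k$. We write $p:X\times S\to S$ for the projection and $V_x$ for the restriction of a bundle $V$ to $\{x\}\times S$. Projective bundles parametrize quotients of rank one. Pullbacks are often omitted from the notation.

\section{Construction of kernels}

Let $V$ be a rank two bundle on $X\times S$, where $S$ is a scheme. Let $V^{\boxtimes k}$ be the tensor product of its $k$ pullbacks to $X^k\times S$. The quotient map $\tau:X^k\times S\to X_k\times S$ is finite and flat, so $\tau_*V^{\boxtimes k}$ is a vector bundle with an action of the symmetric group $\fS_k$. Its invariant and anti-invariant summands
$$F^{(k)}(V)=(\tau_*V^{\boxtimes k})^{\fS_k},\qquad G^{(k)}(V)=(\tau_*V^{\boxtimes k}\otimes\mathrm{sgn})^{\fS_k}$$
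are vector bundles on $X_k\times S$. Let $F_A(V)$ and $G_A(V)$ be their restrictions to $\{A\}\times S$. Both are $\cO_S$ when $A=0$. Everything in this section commutes with base change in $S$, so it also applies when $S$ is an algebraic stack.

The functor $\Phi_k$ is the Fourier--Mukai functor with kernel $F^{(k)}(E)$. For $k=2$, the kernel in \cite{LN} is described as the descent of $\ker(E^{\boxtimes 2}\to\wedge^2E|_{\Delta\times M})$. The transposition acts by $-1$ on the target of this map, so the descent is $F^{(2)}(E)$.

If $U\subset X$ is an open set containing $A$, then $G_A(V)$ depends only on $V|_{U\times S}$. Every line bundle $\Lambda$ on $X$ is trivial on some such $U$. Hence, for a line bundle $\kappa$ on $S$,
\begin{equation}\label{twist}
G_A(V\otimes\Lambda\otimes\kappa)\cong G_A(V)\otimes\kappa^{\deg A}.
\end{equation}
The next lemma allows us to work with $G$ in place of $F$.

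\begin{lemm}\label{dual}
We have $F_A(V)^*\cong G_A(V^*)$.
\end{lemm}
\begin{proof}
Duality for the finite flat map $\tau$ gives an equivariant isomorphism
$$(\tau_*V^{\boxtimes k})^*\otimes\omega_{X_k}\cong\tau_*\big((V^*)^{\boxtimes k}\otimes\omega_{X^k}\big),$$
and $\omega_{X^k}\cong\omega_X^{\boxtimes k}\otimes\mathrm{sgn}$ equivariantly. Taking invariants gives $F^{(k)}(V)^*\otimes\omega_{X_k}\cong G^{(k)}(V^*\otimes\omega_X)$. Restrict to $\{A\}\times S$ and use \eqref{twist}.
\end{proof}

Now fix $x\in X$ and an exact sequence $0\to m\to V_x\to\ell\to0$, with $m$ and $\ell$ line bundles on $S$. The Hecke transform $V'=\ker(V\to\ell)$ is a rank two bundle on $X\times S$, and
$$V(-x)\subset V'\subset V,\qquad V/V'=\ell,\qquad V'/V(-x)=m.$$

\begin{lemm}\label{key}
For every $A$, possibly containing $x$, there are exact sequences on $S$
\begin{gather}
0\to m\otimes G_A(V)\to G_{A+x}(V)\to\ell\otimes G_A(V')\to0,\label{first}\\
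0\to\ell\otimes G_A(V')\to G_{A+x}(V')\to m\otimes G_A(V)\to0.\label{second}
\end{gather}
\end{lemm}
\begin{proof}
Put $k=\deg A+1$. Choose an affine open set $U=\Spec R$ containing $A+x$ on which the ideal of $x$ has a generator $t$. The coordinate ring of $U_k\subset X_k$ is $R_k=(R^{\otimes k})^{\fS_k}$, and it is spanned by the elements $f^{\otimes k}$ with $f\in R$. Adding $x$ to a divisor corresponds to the homomorphism
$$\iota:R_k\to R_{k-1},\qquad f^{\otimes k}\mapsto f(x)f^{\otimes(k-1)}.$$
The decomposition $R=\CC\oplus tR$ shows that $\iota$ is surjective with kernel $t^{\otimes k}R_k$.

Let $P$ and $P'$ be the direct images on $S$ of $V|_{U\times S}$ and $V'|_{U\times S}$. Over $U_k\times S$, the bundle $G^{(k)}(V)$ corresponds to the module $\wedge^kP$. Here the exterior power is taken over $\cO_S$, and $f^{\otimes k}$ acts as the $k$-th exterior power of multiplication by $f$.

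The quotients $P/P'=\ell$ and $P'/tP=m$ are line bundles on $S$. So the inclusions $tP\subset P'\subset P$ split locally over $\cO_S$, and there are canonical isomorphisms
$$\wedge^kP/\wedge^kP'\cong\ell\otimes\wedge^{k-1}P',\qquad \wedge^kP'/\wedge^k(tP)\cong m\otimes\wedge^{k-1}(tP).$$
Since $f$ acts on $\ell$ and $m$ by $f(x)$, these isomorphisms are $R_k$-linear when $R_k$ acts on the right-hand sides through $\iota$. Moreover $\wedge^k(tP)=t^{\otimes k}\cdot\wedge^kP$ and $tP\cong P$. We obtain an exact sequence of $R_{k-1}\otimes\cO_S$-modules
$$0\to m\otimes\wedge^{k-1}P\to(\wedge^kP)\otimes_{R_k}R_{k-1}\to\ell\otimes\wedge^{k-1}P'\to0.$$
This is a sequence of vector bundles on $U_{k-1}\times S$. Its restriction to $\{A\}\times S$ is therefore exact, and it is \eqref{first}.

To get \eqref{second}, apply \eqref{first} to $V'$ and the quotient $V'_x\to m$. The kernel of this quotient is $V(-x)/V'(-x)\cong\ell$. The Hecke transform is $V(-x)$, and $G_A(V(-x))\cong G_A(V)$ by \eqref{twist}.
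\end{proof}

\begin{coro}\label{filtration}
Let $0\to\xi\to V\to\eta\to0$ be an extension of line bundles on $X\times S$. Then $G_A(V)$ has a finite filtration in which every quotient is a tensor product of $\deg A$ line bundles, each of the form $\xi_y$ or $\eta_y$ with $y\in X$.
\end{coro}
\begin{proof}
Use induction on the degree and \eqref{first} with $m=\xi_x$ and $\ell=\eta_x$. Here $V'$ is an extension of $\eta(-x)$ by $\xi$, and $\eta(-x)_y\cong\eta_y$ for all $y$.
\end{proof}

\section{Geometry of Hecke transforms}

For a line bundle $\Lambda$ on $X$ of any degree, let $\cM_\Lambda$ be the stack of all rank two bundles on $X$ with an isomorphism of the determinant with $\Lambda$. Let $V$ be the universal bundle, and put
$$G_A=G_A(V),\qquad h_\Lambda(A,B)=\RHom_{\cM_\Lambda}(G_A,G_B).$$

Fix $x\in X$ and put $\Lambda'=\Lambda(-x)$. Let $\pi:\cH=\PP V_x\to\cM_\Lambda$ be the projective bundle, with tautological sequence $0\to m\to V_x\to\ell\to0$. Since $\det V_x$ is trivial, $m\cong\ell^{-1}$. The Hecke transform $V'$ on $X\times\cH$ has determinant $\Lambda'$, so it defines a second projection $\varphi$:
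$$\cM_\Lambda\xleftarrow{\ \pi\ }\cH\xrightarrow{\ \varphi\ }\cM_{\Lambda'}.$$
Giving the pair $V'\subset V$ is the same as giving $V'$ and the quotient $V'_x\to m$, because $V(-x)=\ker(V'\to m)$. Thus $\varphi$ is also the projectivization of a rank two bundle with trivial determinant, and its tautological quotient is $m\cong\ell^{-1}$. The cohomology of $\PP^1$ gives
\begin{equation}\label{push}
R\pi_*\cO=\cO,\quad R\pi_*\ell^{-1}=0,\qquad R\varphi_*\cO=\cO,\quad R\varphi_*\ell=0,\quad R\varphi_*\ell^2\cong\cO[-1].
\end{equation}

\begin{prop}\label{recursion}
For all $\Lambda$, $x$, $A$ and $B$, the following hold.
\begin{enumerate}
\item $h_\Lambda(0,0)\cong h_{\Lambda'}(0,0)$.
\item If $x\notin A$, then $h_\Lambda(A,B+x)=0$.
\item There is an exact triangle
$$h_{\Lambda'}(A,B)\to h_\Lambda(A+x,B+x)\to h_{\Lambda'}(A,B)[-1]\to.$$
\end{enumerate}
\end{prop}
\begin{proof}
We work on $\cH$, writing $G_A$ for $\pi^*G_A=G_A(V)$ and $G'_A$ for $\varphi^*G_A=G_A(V')$. These two bundles are isomorphic if $x\notin A$. We use \eqref{push} and the projection formula throughout.

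Both sides of (1) are $R\Gamma(\cH,\cO)$.

For every $C$ we have $\RHom(G_C,\ell^{-1}\otimes G_B)=0$, because $R\pi_*\ell^{-1}=0$. So the sequence \eqref{first} for $G_{B+x}$ gives
\begin{equation}\label{move}
h_\Lambda(C,B+x)\cong\RHom(G_C,\ell\otimes G'_B).
\end{equation}
If $x\notin C$, then $G_C\cong G'_C$, and the right-hand side vanishes because $R\varphi_*\ell=0$. This proves (2).

For (3), apply $\RHom(-,\ell\otimes G'_B)$ to the sequence \eqref{first} for $G_{A+x}$. By \eqref{move} we get an exact triangle
$$\RHom(G'_A,G'_B)\to h_\Lambda(A+x,B+x)\to\RHom(G_A,\ell^2\otimes G'_B)\to.$$
The first term is $h_{\Lambda'}(A,B)$. We claim that $G_A$ may be replaced by $G'_A$ in the third. This is clear if $x\notin A$. If $A=C+x$, then by Lemma \ref{key} the bundles $G_A$ and $G'_A$ are extensions, in opposite orders, of the same two bundles $\ell^{-1}\otimes G_C$ and $\ell\otimes G'_C$. The functor $\RHom(-,\ell^2\otimes G'_B)$ kills $\ell\otimes G'_C$, again because $R\varphi_*\ell=0$. It therefore takes isomorphic values on $G_A$, $\ell^{-1}\otimes G_C$ and $G'_A$, which proves the claim. Finally, $\RHom(G'_A,\ell^2\otimes G'_B)\cong h_{\Lambda'}(A,B)[-1]$, because $R\varphi_*\ell^2\cong\cO[-1]$.
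\end{proof}

\section{Cohomology groups on the stable locus}

We now compare $\cM_L$ with its open substack $\cM^s$ of stable bundles. A bundle outside $\cM^s$ is in a unique way an extension
$$0\to\xi\to V\to\eta\to0,\qquad\eta=\xi^{-1}\otimes L,$$
with $e=\deg\xi-\deg\eta$ positive and odd. Let $\cS_e$ be the stack of these extensions. Put $\cU_{-1}=\cM^s$ and $\cU_e=\cU_{e-2}\cup\cS_e$. We use the following standard description of the Harder--Narasimhan stratification (cf. \cite[\S 7]{AB}, \cite[\S 1]{TW}). The stack $\cM_L$ is smooth, $\cU_e$ is an open substack of finite type, and $\cS_e$ is a smooth closed substack of $\cU_e$ with normal bundle
$$N_e=R^1p_*(\xi^{-1}\otimes\eta).$$
By Riemann--Roch, $N_e$ has rank $e+g-1$.

Remembering only $\xi$ maps $\cS_e$ to the stack $\cJ_e$ of line bundles of degree $(\deg L+e)/2$, which is the product of a Jacobian and $B\mathbb{G}_m$. The scalar automorphisms of $\xi$ grade every quasi-coherent sheaf on $\cJ_e$ by weight, and only the part of weight zero has cohomology. The bundles $\xi_y$, $\eta_y$ and $N_e$ come from $\cJ_e$, where their weights are $1$, $-1$ and $-2$. We say that a bundle on $\cS_e$ \emph{has weights $<w$} if it has a finite filtration whose quotients are pullbacks of bundles on $\cJ_e$ with weights $<w$. We use ``weights $\leq w$'' in the same way.

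\begin{lemm}\label{negative}
A bundle on $\cS_e$ with weights $<0$ has no cohomology.
\end{lemm}
\begin{proof}
We may assume that the bundle is the pullback of a bundle $T$ of negative weight on $\cJ_e$. Put $\alpha=\eta^{-1}\otimes\xi$ and choose $C$ of degree at least $2g$. Then $K^0=p_*(\alpha(C))$ and $K^1=p_*(\alpha(C)|_C)$ are bundles of weight $2$ on $\cJ_e$, and the complex $K^0\to K^1$ computes $Rp_*\alpha$ after any base change. Hence the stack of extensions $\cS_e$ is the quotient $[K^1/K^0]$ over $\cJ_e$ (cf. \cite{Hof}).

The terms of the \v{C}ech nerve of $K^1\to\cS_e$ are the total spaces of the bundles $K_n=K^1\oplus(K^0)^{\oplus n}$. The cohomology of $T$ on such a term is $H^*(\cJ_e,T\otimes\Sym^\bullet K_n^*)$, which vanishes since all the weights are negative. The \v{C}ech spectral sequence gives the result.
\end{proof}

\begin{prop}\label{restriction}
Let $W$ be a bundle on $\cM_L$ whose restriction to $\cS_e$ has weights $<2(e+g-1)$ for every $e$. Then $R\Gamma(\cM_L,W)\cong R\Gamma(\cM^s,W)$.
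\end{prop}
\begin{proof}
Let $I$ be the ideal of $\cS_e$ in $\cU_e$ and $r=e+g-1$ its codimension. Both stacks are smooth, so the only nonzero local cohomology sheaf of $W$ along $\cS_e$ is $\varinjlim_n\mathcal{E}xt^r(\cO/I^{n+1},W)$. This is an increasing union with successive quotients
$$W|_{\cS_e}\otimes\det N_e\otimes\Sym^nN_e,\qquad n\geq0.$$
Since $\det N_e$ has weight $-2r$, these quotients have weights $<0$, and they have no cohomology by Lemma \ref{negative}. Cohomology on $\cU_e$ commutes with direct limits, so $H^*_{\cS_e}(\cU_e,W)=0$. Thus $H^i(\cU_e,W)\cong H^i(\cU_{e-2},W)$ for all $i$ and $e$. Finally, the codimension of the complement of $\cU_e$ tends to infinity with $e$. So for fixed $i$ and large $e$ we have $H^i(\cM_L,W)\cong H^i(\cU_e,W)$.
\end{proof}

Write $F_A=F_A(E)$. This is the image under $\Phi_k$ of the skyscraper sheaf at $A\in X_k$.

\begin{coro}\label{compare}
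If $\deg A=\deg B\leq g-1$, then $\RHom_M(F_A,F_B)\cong h_L(B,A)$.
\end{coro}
\begin{proof}
The map $\cM^s\to M$ is a $\mu_2$-gerbe, so pullback along it preserves cohomology. Stable bundles are simple, so the pullback of $E$ is $V\otimes\kappa$ for a line bundle $\kappa$ on $\cM^s$. Since $V^*\cong V\otimes L^{-1}$, Lemma \ref{dual} and \eqref{twist} show that $F_A$ pulls back to $G_A^*\otimes\kappa^{\deg A}$. Hence, for arbitrary $A$ and $B$,
\begin{equation}\label{descent}
\RHom_M(F_A,F_B)\cong R\Gamma(\cM^s,G_B^*\otimes G_A\otimes\kappa^{\deg B-\deg A}).
\end{equation}
By Corollary \ref{filtration}, the bundle $G_B^*\otimes G_A$ has weights $\leq\deg A+\deg B$ on every $\cS_e$. Under our hypothesis the power of $\kappa$ is trivial and $\deg A+\deg B<2g\leq2(e+g-1)$, so Proposition \ref{restriction} applies.
\end{proof}

\section{Proof of the embedding of $\D(X_k)$ into $\D(M)$}

We use the criterion of Bondal and Orlov (\cite[Theorem 1.1]{BO}, \cite[Proposition 7.1]{Huy}). For the Fourier--Mukai functor $\Phi_k$, it says that full faithfulness is equivalent to the following conditions on all $A,B\in X_k$:
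$$\Hom(F_A,F_A)=\CC,\qquad \Ext^i(F_A,F_B)=0\ \text{ if }A\neq B\text{ or }i\notin[0,k].$$

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{compare}, it suffices to prove the following for every $\Lambda$ of the form $L(-C)$ and all $A,B$ of degree $k$:
\begin{quote}
If $A\neq B$, then $h_\Lambda(A,B)=0$. The complex $h_\Lambda(A,A)$ has cohomology only in degrees $0,\dots,k$, and its $H^0$ is $\CC$.
\end{quote}
We use induction on $k$. For $k=0$, Proposition \ref{recursion}(1) and Corollary \ref{compare} give
$$h_\Lambda(0,0)\cong h_L(0,0)\cong R\Gamma(M,\cO_M),$$
which is $\CC$ by Kodaira vanishing on the Fano variety $M$.

Let $k>0$ and choose a point $x$ of $B$. If $x\notin A$, then $A\neq B$, and $h_\Lambda(A,B)=0$ by Proposition \ref{recursion}(2). If $x\in A$, then Proposition \ref{recursion}(3) gives an exact triangle
$$h'\to h_\Lambda(A,B)\to h'[-1]\to,\qquad h'=h_{\Lambda(-x)}(A-x,B-x).$$
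When $A\neq B$, we have $h'=0$ by induction. When $A=B$, the cohomology of $h'$ lies in degrees $0,\dots,k-1$. Then that of $h_\Lambda(A,A)$ lies in degrees $0,\dots,k$, and its $H^0$ equals $H^0(h')=\CC$.
\end{proof}

\section{Semiorthogonality}

In this section $E$ is normalized by $\det E_x\cong\theta$. On each $\cM_\Lambda$ put $\lambda=\det Rp_*V$. We first identify the line bundle $\kappa$ in \eqref{descent}. By \cite{Ram,DN}, the group $\Pic M$ is infinite cyclic, with ample generator
$$\theta\cong(\det Rp_*E)^{-2}\otimes(\det E_x)^{\chi},\qquad\chi=\deg L+2-2g.$$
This formula shows that $\theta$ pulls back to $\lambda^{-2}$ on $\cM^s$, while the normalization shows that it pulls back to $\kappa^2$. As $\chi$ is odd, $-1\in\mu_2$ acts by $-1$ on both $\kappa$ and $\lambda$. So $\kappa\otimes\lambda$ descends to a line bundle on $M$ with trivial square, and hence $\kappa\cong\lambda^{-1}$.

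\begin{prop}\label{orthogonal}
If $\deg A\leq g-1$ and $j=\deg A-\deg B$ is $1$ or $2$, then $\RHom_M(F_A,F_B)=0$.
\end{prop}
\begin{proof}
Let $W_\Lambda=G_B^*\otimes G_A\otimes\lambda^j$ on $\cM_\Lambda$. On $\cS_e$ the line bundle $\lambda$ comes from $\cJ_e$ and has weight $\chi(\xi)-\chi(\eta)=e$. So $W_L$ has weights $\leq 2g-3+2e<2(e+g-1)$. By \eqref{descent} and Proposition \ref{restriction}, it is enough to show that $R\Gamma(\cM_L,W_L)=0$.

Choose $x\notin A+B$. On $\cH$ we have $\pi^*\lambda\cong\varphi^*\lambda\otimes\ell$, since $V/V'=\ell$. Hence $\pi^*W_\Lambda\cong\varphi^*W_{\Lambda'}\otimes\ell^j$. If $j=1$, the vanishing follows from \eqref{push}. If $j=2$, then \eqref{push} gives $H^i(\cM_\Lambda,W_\Lambda)\cong H^{i-1}(\cM_{\Lambda'},W_{\Lambda'})$ for every $\Lambda$. After $i+1$ such steps we reach a cohomology group of degree $-1$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sod}]
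The functors $\Phi_0,\Phi_1,\Phi_2$ are fully faithful by Theorem \ref{main} and have both adjoints, so their images are admissible. Skyscraper sheaves form a spanning class, so semiorthogonality may be tested on them. It then follows from Proposition \ref{orthogonal}.
\end{proof}

\end{document}
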